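\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title{The average degree forcing a clique minor in the line graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide, responding to questions of Seymour,
proved that the line graph of any graph with average degree $d$ has a clique minor of order
$cd^{3/2}$ for some absolute constant $c>0$. We determine the optimal constant: every such
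line graph has a clique minor of order $(1/\sqrt3-o(1))d^{3/2}$.

More generally, we show that small dense subgraphs are the only obstruction. If $G$ has average
degree $d$ and $t\le d^2/\log^{12}d$, then either the line graph of $G$ has a $K_t$-minor, or $G$
has a subgraph of average degree at least $(1-o(1))d$ on at most $(3+o(1))t^2/d^2$ vertices.
The constant $3$ is best possible. We also give an asymptotic formula for the largest clique
minor in the line graph of an $n$-vertex edge-expander whose degrees are slightly above $\sqrt n$.
\end{abstract}

\section{Introduction}

A graph has a \emph{$K_t$-minor} if it contains $t$ disjoint connected subgraphs, any two of
which are joined by an edge. The largest such $t$ is its \emph{Hadwiger number}, denoted by
$h(\cdot)$. A classical extremal problem asks how large a clique minor is forced by a given
average degree. Kostochka~\cite{Kos} and Thomason~\cite{Tho84} showed that the answer for
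average degree $d$ has order $d/\sqrt{\log d}$, and Thomason~\cite{Tho01} later found the
asymptotically optimal constant.

We study the edge version of this problem. All graphs are finite and simple, and $L(G)$ denotes
the line graph of $G$. A $K_t$-minor in $L(G)$ is the same thing as a family of $t$
\emph{edge-disjoint} connected subgraphs of $G$, each with at least one edge, any two of which
\emph{share a vertex}. Prompted by problems of Seymour on clique minors in line graphs, DeVos,
Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite[Corollary~1.5]{DDFMMS} proved that there is
an absolute constant $c>0$ such that every graph $G$ with average degree $d$ satisfies
\begin{equation}\label{eq:old}
h(L(G))\ge c\,d^{3/2}.
\end{equation}
Complete graphs show that the exponent $3/2$ is correct; see~\cite{DDFMMS} and the work of
Araujo-Pardo and Rubio-Montiel~\cite{AR}.

\subsection{The optimal constant}

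The bound \eqref{eq:old} leaves the following problem open.

\begin{problem}\label{prob:constant}
What is the best constant $c$ in \eqref{eq:old} as $d\to\infty$?
\end{problem}

The proof of \eqref{eq:old} uses \emph{immersions}. An immersion of $K_s$ consists of $s$
vertices joined pairwise by edge-disjoint paths. It is shown in~\cite{DDFMMS} that minimum degree
$200s$ forces such an immersion. Dvo\v{r}\'ak and Yepremyan~\cite{DY} lowered this to $11s+7$, and
Gauthier, Le and Wollan~\cite{GLW} to $7s+7$; both results improve $c$. However, passing to an
immersed clique cannot solve Problem~\ref{prob:constant}. For large $N$, the graph $K_{s,N}$ has
average degree close to $2s$ and no immersion of $K_{s+2}$, so this route loses a factor of at
least $2^{3/2}$ in comparison with a complete graph of the same average degree.

Our first result solves Problem~\ref{prob:constant}.

\begin{theorem}\label{thm:main}
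Every graph $G$ with average degree at least $d$ satisfies
\[
h(L(G))\ge\Big(\frac1{\sqrt3}-o(1)\Big)d^{3/2}
\]
as $d\to\infty$. The constant $1/\sqrt3$ is best possible.
\end{theorem}

In particular, if $L(G)$ has no $K_t$-minor, then the average degree and the chromatic number of
$G$ are at most $(3^{1/3}+o(1))t^{2/3}$, and both bounds are asymptotically tight.

The constant comes from orientations. Write $d^-(v)$ for the in-degree of a vertex $v$, and let
\[
\Phi(G):=\max\sum_{v\in V(G)}d^-(v)^2,
\]
where the maximum is over all orientations of $G$. An \emph{$(n,d,\mu)$-graph} is a $d$-regular
graph on $n$ vertices in which every adjacency eigenvalue other than the largest has absolute
value at most $\mu$.

\begin{proposition}\label{prop:upper}
Let $G$ be an $n$-vertex graph with maximum degree $\Delta$.
\begin{enumerate}
\item[\rm(1)] We have $h(L(G))\le\sqrt{\Phi(G)}+\Delta n^{1/4}$.
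\item[\rm(2)] If $G$ is an $(n,d,\mu)$-graph, then $\sqrt{\Phi(G)}\le(d/\sqrt3+\mu/2)\sqrt n$.
\end{enumerate}
\end{proposition}

Since $K_{d+1}$ is a $(d+1,d,1)$-graph, this gives the optimality in Theorem~\ref{thm:main}.

\subsection{When is there a larger minor?}

Proposition~\ref{prop:upper} describes a lack of space: the minor is small because the graph has
few vertices. The same obstruction is present in disjoint unions of small graphs. Our main theorem
says that, for minors of order up to nearly $d^2$, a small dense subgraph is always responsible.

\begin{theorem}\label{thm:small}
For every $\varepsilon>0$ there is $d_0$ such that the following holds for all $d\ge d_0$ and all
positive integers $t\le d^2/\log^{12}d$. If $G$ has average degree at least $d$, then $L(G)$ has a
$K_t$-minor, or $G$ has a subgraph with average degree at least $(1-\varepsilon)d$ and at most
$(3+\varepsilon)t^2/d^2$ vertices.
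\end{theorem}

The constant $3$ cannot be lowered. Indeed, let $G$ be an $(n,d,o(d))$-graph. By
Proposition~\ref{prop:upper}, $L(G)$ has no $K_t$-minor for some $t=(1+o(1))d\sqrt{n/3}$. By the
mixing lemma (Lemma~\ref{lem:mixing}), every subgraph of $G$ with average degree at least
$(1-\varepsilon)d$ has at least $(1-\varepsilon-o(1))n=(3-3\varepsilon-o(1))t^2/d^2$ vertices.

Theorem~\ref{thm:small} includes a stability version of Theorem~\ref{thm:main}: a graph that is
asymptotically extremal contains a set of $(1+o(1))d$ vertices spanning $(1-o(1))d^2/2$ edges.
It also converts Tur\'an-type bounds into bounds on minors. Here is one case where the outcome is
again sharp.

\begin{corollary}\label{cor:K33}
Every $K_{3,3}$-free graph $G$ with average degree at least $d$ satisfies
$h(L(G))\ge(1/\sqrt3-o(1))d^{7/4}$ as $d\to\infty$. The constant $1/\sqrt3$ is best possible.
\end{corollary}

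For graphs without sparse cuts, we show that the orientation bound gives the right answer.

\begin{theorem}\label{thm:formula}
For all $\varepsilon,\varphi>0$ there is $n_0$ such that the following holds. Let $G$ be a graph on
$n\ge n_0$ vertices with maximum degree $\Delta\ge\sqrt n\log^4n$, in which at least
$\varphi\Delta|S|$ edges leave every set $S$ of at most $n/2$ vertices. Then
\[
(1-\varepsilon)\sqrt{\Phi(G)}\le h(L(G))\le(1+\varepsilon)\sqrt{\Phi(G)}.
\]
\end{theorem}

\subsection{Related work}

The order of a smallest subgraph retaining a given proportion of the average degree is called the
\emph{crux}. It was introduced by Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{HHKLLW}, and Im,
Kim, Kim and Liu~\cite{IKKL} used it to bound the order of clique subdivisions.
Theorem~\ref{thm:small} is a result of this type with an optimal constant. Krivelevich and
Nenadov~\cite{KN} determined the order of magnitude of the clique minor guaranteed in a general
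graph without sparse cuts. Chandran, Kostochka and Raju~\cite{CKR} found the asymptotic Hadwiger
number of a Cartesian product of two cliques, which is the line graph of a complete bipartite graph.

Our method needs $t$ to be a little smaller than $d^2$, and we do not know whether this restriction
is necessary.

\begin{problem}
Does Theorem~\ref{thm:small} hold for all $t\le d^{k}$, for each fixed $k\ge2$?
\end{problem}

\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects our tools and proves Proposition~\ref{prop:upper}.
In Section~\ref{sec:main} we state two main lemmas, one for dense and one for sparse expanders, and
deduce all the results above from them. These lemmas are proved in Sections~\ref{sec:dense}
and~\ref{sec:sparse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[t]=\{1,\dots,t\}$, and all logarithms are natural. For a graph $G$, we denote its order,
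size and average degree by $|G|$, $e(G)$ and $d(G)$, and the degree of a vertex $v$ by $d(v)$.
For disjoint $S,T\subseteq V(G)$, let $e_G(S)$ be the number of edges inside $S$, let $e_G(S,T)$ be
the number of edges between $S$ and $T$, and put $\partial_G(S)=e_G(S,V(G)\setminus S)$. The set of
vertices outside $S$ with a neighbour in $S$ is $N_G(S)$. A family of sets \emph{covers the pairs}
of a set $X$ if any two elements of $X$, not necessarily distinct, lie in a common member of the
family. The notation $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$.

\subsection{Tools}

We use the prime number theorem in the following form: for fixed $\gamma>0$ and large $x$, there
is a prime in $[x,(1+\gamma)x]$. We also use Chernoff's bounds (see~\cite[Theorem~2.1]{JLR}): if
$X$ is a binomial random variable and $r\ge0$, then
\begin{equation}\label{eq:chernoff}
\mathbb P[X\le\mathbb EX/2]\le e^{-\mathbb EX/8}
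\qquad\text{and}\qquad
\mathbb P[X\ge2\mathbb EX+r]\le e^{-r/3}.
\end{equation}

The next lemma is a slightly weakened form of Haxell's condition for matchings in hypergraphs.

\begin{lemma}[\cite{Hax}]\label{lem:haxell}
Let $\ell\ge1$, and let $(\mathcal A_j)_{j\in I}$ be finitely many finite families of non-empty sets,
each set having size at most $\ell$. Suppose that for every non-empty $J\subseteq I$ and every set
$F$ with $|F|\le2\ell|J|$, some member of $\bigcup_{j\in J}\mathcal A_j$ is disjoint from $F$.
Then there are pairwise disjoint sets $A_j\in\mathcal A_j$, $j\in I$.
\end{lemma}

We need the separator theorem of Alon, Seymour and Thomas, and the expander mixing lemma.

\begin{lemma}[\cite{AST}]\label{lem:AST}
Every $m$-vertex graph with no $K_t$-minor has a set of at most $t^{3/2}\sqrt m$ vertices whose
deletion leaves components with at most $2m/3$ vertices each.
\end{lemma}

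\begin{lemma}[\cite{AC}]\label{lem:mixing}
If $G$ is an $(n,d,\mu)$-graph, then $\big|2e_G(S)-d|S|^2/n\big|\le\mu|S|$ for every
$S\subseteq V(G)$.
\end{lemma}

The factor $3$ enters our lower bounds through the following observation.

\begin{lemma}\label{lem:orient}
For every $c>0$, every graph $G$ has an orientation with
\[
\sum_{v}\min\{d^-(v),c\}^2\ge\frac13\sum_v\min\{d(v),c\}^2 .
\]
In particular, $\Phi(G)\ge\frac13\sum_vd(v)^2$.
\end{lemma}

\begin{proof}
Order the vertices uniformly at random and direct each edge towards its later end. If $d(v)=k\ge1$,
then $d^-(v)$ is uniform on $\{0,\dots,k\}$, so $\mathbb E[(d^-(v)/k)^2]=(2k+1)/(6k)\ge1/3$.
As $\min\{d^-(v),c\}\ge(d^-(v)/k)\min\{k,c\}$, the inequality holds in expectation.
\end{proof}

\subsection{Sublinear expanders}

\begin{definition}\label{def:expander}
Let $a,D>0$. A graph $G$ on $n\ge2$ vertices is an \emph{$(a,D)$-expander} if
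\begin{itemize}
\item $\partial_G(S)\ge a|S|$ for every $S\subseteq V(G)$ with $|S|\le n/2$, and
\item $e_G(S)\le D|S|/2$ for every $S\subseteq V(G)$.
\end{itemize}
We associate with these parameters the quantity
\[
\rho(n,a,D):=\frac{a^2}{D\log(6nD/a^2)}.
\]
\end{definition}

An $(a,D)$-expander has minimum degree at least $a$. Hence $a\le\min\{D,n\}$, the logarithm above is
greater than $1$, and $\rho(n,a,D)\le a$. We shall see that $\rho$ measures how many connections
each vertex can take part in.

The following is an edge version of the sublinear expander theorem of Koml\'os and
Szemer\'edi~\cite{KS1,KS2}. We prove it by their method.

\begin{lemma}\label{lem:expander}
Let $0<\eta\le1/10$. Every graph $G$ with at least one edge has a subgraph $H$ such that, with
$n=|H|$ and $D=d(H)$, we have $D\ge(1-\eta)d(G)$ and $H$ is an $(a,D)$-expander for
\[
a=\frac{\eta D}{4\log^2(3n)}.
\]
\end{lemma}

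\begin{proof}
For $x\ge1$ let $w(x)=1+\eta/\log(3x)$. This function is decreasing and takes values in
$(1,1+\eta]$. Choose a non-empty subgraph $H$ maximising $d(H)w(|H|)$. Then
$D\ge d(G)/(1+\eta)\ge(1-\eta)d(G)$, and every subgraph of $H$ has average degree at most $D$.

Let $S\subseteq V(H)$ with $1\le|S|\le n/2$. By maximality, $d(H[S])\le Dw(n)/w(n/2)$. Therefore
\begin{align*}
2\partial_H(S)&=nD-|S|\,d(H[S])-(n-|S|)\,d(H-S)\ge D|S|\Big(1-\frac{w(n)}{w(n/2)}\Big)\\
&\ge D|S|\cdot\frac{\eta\log2}{(1+\eta)\log(3n/2)\log(3n)}\ge\frac{\eta D|S|}{2\log^2(3n)}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

For (1), let $H_1,\dots,H_t$ be edge-disjoint connected subgraphs of $G$, each with an edge, any two
of which share a vertex. Let $x_v$ be the number of these subgraphs containing $v$. Then
$x_v\le\Delta$. Counting ordered pairs of indices gives
\[
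t^2\le\sum_vx_v^2\le n\Delta^2 .
\]
Choose a rooted spanning tree of each $H_i$ and direct its edges away from the root. The trees are
edge-disjoint, so this extends to an orientation of $G$. If $r_v$ trees are rooted at $v$, then
$x_v\le d^-(v)+r_v$. Moreover $r_v\le\Delta$ and $\sum_vr_v=t$, so
$\sum_vr_v^2\le t\Delta\le\Delta^2\sqrt n$. By the triangle inequality for the Euclidean norm,
\[
t\le\Big(\sum_vd^-(v)^2\Big)^{1/2}+\Big(\sum_vr_v^2\Big)^{1/2}\le\sqrt{\Phi(G)}+\Delta n^{1/4}.
\]

For (2), let $y_1\ge\dots\ge y_n$ be the in-degrees of any orientation, and put
$z_i=d\big(1-\frac{2i-1}{2n}\big)+\frac\mu2$. A set $S$ of $k$ vertices meets $dk-e_G(S)$ edges.
So Lemma~\ref{lem:mixing} gives, for each $k\in[n]$,
\[
\sum_{i\le k}y_i\le dk-\frac{dk^2}{2n}+\frac{\mu k}2=\sum_{i\le k}z_i .
\]
Multiply this by $y_k-y_{k+1}\ge0$, where $y_{n+1}=0$, and sum over $k$. We obtain
$\sum_iy_i^2\le\sum_iy_iz_i$, and so $\|y\|_2\le\|z\|_2$ by the Cauchy--Schwarz inequality. Finally,
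$\sum_i\big(1-\frac{2i-1}{2n}\big)^2=\frac{4n^2-1}{12n}\le\frac n3$, which gives
$\|z\|_2\le(d/\sqrt3+\mu/2)\sqrt n$.\qed

\section{Main lemmas and overviews}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:small}}

After passing to an expander, we distinguish two cases according to its order. The first lemma
applies when the order is at most polynomial in $t$, and it carries the sharp constant.

\begin{lemma}[Dense case]\label{lem:dense}
Suppose $1/C\ll\varepsilon\le1$. Let $t\ge C$ be an integer, and let $G$ be an $n$-vertex
$(a,D)$-expander with
\[
n\le t^3\qquad\text{and}\qquad\rho(n,a,D)\ge C\sqrt{t\log t}.
\]
If $G$ has an orientation with
\begin{equation}\label{eq:mass}
\sum_v\min\Big\{d^-(v),\frac t{\log^2t}\Big\}^2\ge(1+\varepsilon)t^2,
\end{equation}
then $L(G)$ has a $K_t$-minor.
\end{lemma}

\begin{lemma}[Sparse case]\label{lem:sparse}
If $G$ is an $n$-vertex $(a,D)$-expander and $L(G)$ has no $K_t$-minor, then $n\le72D^2t^3/a^3$.
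\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume $\varepsilon\le1/10$. Put $\eta=\varepsilon/20$ and choose
$1/d_0\ll1/C\ll\varepsilon$. It suffices to treat $t\ge d^{3/2}/2$. Indeed, for
$t=\lceil d^{3/2}/2\rceil$ we have $(3+\varepsilon)t^2/d^2<(1-\varepsilon)d$, so the second outcome
is impossible, and the resulting minor covers all smaller values of $t$.

Suppose that neither outcome holds. Take $H,n,D,a$ from Lemma~\ref{lem:expander}, and write
$d'=(1-\eta)d$. As $D\ge d'$, we have
\begin{equation}\label{eq:nlarge}
n>(3+\varepsilon)t^2/d^2 .
\end{equation}
We check that $H$ satisfies the hypotheses of Lemma~\ref{lem:dense}.

First, $L(H)$ has no $K_t$-minor, so Lemma~\ref{lem:sparse} gives
\[
\frac n{\log^6(3n)}\le\frac{72\cdot64\,t^3}{\eta^3D}\le\frac{10^4t^3}{\eta^3d}.
\]
The function $x/\log^6(3x)$ is increasing for large $x$. Thus $n>t^3$ would imply
$d\le10^4\eta^{-3}\log^6(3t^3)$, which is false because $t\le d^2$. Hence $n\le t^3\le d^6$.

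It follows that $a\ge1$, and so $\log(6nD/a^2)\le\log(6n^2)\le2\log(3n)$. Using
$t\le d^2/\log^{12}d$, we get
\[
\rho(n,a,D)\ge\frac{\eta^2D}{32\log^5(3n)}\ge\frac{\eta^2d}{64(7\log d)^5}
\ge\frac{2Cd}{\log^{11/2}d}\ge C\sqrt{t\log t}.
\]

It remains to find the orientation. The edges at a vertex form a clique in $L(H)$, so all degrees in
$H$ are less than $t$. Let $c=t/\log^2t$. Since $t\ge d^{3/2}/2$, we have $c^2\ge2d't$. Therefore
every vertex $v$ of $H$ satisfies
\[
\min\{d_H(v),c\}^2\ge2d'd_H(v)-d'^2 ;
\]
when $d_H(v)\le c$ this is the inequality $(d_H(v)-d')^2\ge0$. The right-hand sides sum to
$2d'nD-nd'^2\ge nd'^2$. By Lemma~\ref{lem:orient} and \eqref{eq:nlarge}, some orientation of $H$ has
\[
\sum_v\min\{d^-(v),c\}^2\ge\frac{nd'^2}3\ge\Big(1+\frac\varepsilon3\Big)(1-\eta)^2t^2
\ge\Big(1+\frac\varepsilon5\Big)t^2 .
\]
Now Lemma~\ref{lem:dense}, with $\varepsilon/5$ in place of $\varepsilon$, gives a $K_t$-minor in
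$L(H)$, a contradiction.
\end{proof}

\subsection{Proof overview of Lemma~\ref{lem:dense}}

We want edge-disjoint connected subgraphs $H_1,\dots,H_t$ that meet pairwise. We first decide where
they will meet. Each vertex $v$ receives a set $B_v\subseteq[t]$ of at most about $d^-(v)$ indices,
so that these sets cover the pairs of $[t]$. Condition \eqref{eq:mass} is just enough for this. We
must then put $v$ into $H_i$ for every $i\in B_v$. There is essentially only one edge available for
each such incidence, so we cannot afford to use paths.

Instead, each $H_i$ is given a connected \emph{skeleton} passing through a small random set of
vertices. For almost every $i\in B_v$, we attach $v$ to the $i$th skeleton by a single edge directed
into $v$. The few remaining incidences are added to the skeletons. Each vertex is then required in
only $O(\sqrt{t\log t})$ skeletons. This is few enough that all the skeletons can be built inside a
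sparse random subgraph, set aside at the start.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:formula} and Corollary~\ref{cor:K33}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\varepsilon\le1/10$, let $d$ be large, and put
$t=\lfloor(1-2\varepsilon)d^{3/2}/\sqrt3\rfloor$. Then $(3+\varepsilon)t^2/d^2<(1-\varepsilon)d$,
so the second outcome of Theorem~\ref{thm:small} cannot occur. Hence $h(L(G))\ge t$. Optimality
follows from Proposition~\ref{prop:upper} applied to complete graphs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K33}]
Fix $0<\varepsilon\le1/10$, let $d$ be large, and put
$t=\lfloor(1-2\varepsilon)d^{7/4}/\sqrt3\rfloor$. F\"uredi~\cite{Fur} proved that an $n$-vertex
$K_{3,3}$-free graph has average degree at most $(1+o(1))n^{2/3}$. So every subgraph of $G$ with
average degree at least $(1-\varepsilon)d$ has at least
$(1-2\varepsilon)d^{3/2}>(3+\varepsilon)t^2/d^2$ vertices. Theorem~\ref{thm:small} gives
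$h(L(G))\ge t$.

For optimality, take Brown's $K_{3,3}$-free distance graph on $\mathbb F_p^3$, where $p$ is an odd
prime~\cite{Bro}. It is $(p^2-p)$-regular, and its non-trivial eigenvalues have absolute value at
most $2p$ by~\cite{MMST}. By Proposition~\ref{prop:upper}, its line graph has Hadwiger number at most
$(1/\sqrt3+o(1))p^{7/2}$. Now take the least odd prime with $p^2-p\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We may assume $\varepsilon\le1/2$. Choose $1/n_0\ll1/C\ll\varepsilon,\varphi$. The graph $G$ is a
$(\varphi\Delta,\Delta)$-expander, and Lemma~\ref{lem:orient} gives
$\varphi^2\Delta^2n/3\le\Phi(G)\le\Delta^2n$. Thus the upper bound follows from
Proposition~\ref{prop:upper}(1).

For the lower bound let $t=\lceil(1-\varepsilon)\sqrt{\Phi(G)}\rceil$. Then
$\Phi(G)\ge(1+\varepsilon)t^2$ and
\[
\varphi\Delta\sqrt n/4\le t\le\Delta\sqrt n\le\min\{n^{3/2},\Delta^2/\log^4n\}.
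\]
In particular $t\ge C$, $n\le t^3$ and $\Delta\le t/\log^2t$. So an orientation attaining $\Phi(G)$
satisfies \eqref{eq:mass}. Finally,
\[
\rho(n,\varphi\Delta,\Delta)\ge\frac{\varphi^2\Delta}{\log n}\ge\frac{2C\Delta}{\log^{3/2}n}
\ge C\sqrt{t\log t},
\]
and Lemma~\ref{lem:dense} gives $h(L(G))\ge t$.
\end{proof}

\section{Proof of Lemma~\ref{lem:dense}}\label{sec:dense}

We prepare three ingredients: a covering of pairs by sets of prescribed sizes
(Section~\ref{sec:cover}), a lemma for building skeletons (Section~\ref{sec:route}), and a lemma for
attaching vertices to them (Section~\ref{sec:attach}). They are combined in
Section~\ref{sec:together}.

\subsection{Covering pairs by sets of unequal sizes}\label{sec:cover}

Finite planes were used to construct clique minors in~\cite{AR,CKR,DDFMMS}. To accommodate an
arbitrary sequence of in-degrees, we use them at two levels.

\begin{lemma}\label{lem:cover}
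Suppose $1/t\ll\varepsilon$. Let $(x_v)_{v\in V}$ be finitely many real numbers with
\[
\sqrt{t\log t}\le x_v\le\frac t{\log^2t}\quad\text{for all }v\in V,
\qquad\text{and}\qquad\sum_{v\in V}x_v^2\ge(1+\varepsilon)t^2 .
\]
Then there are sets $B_v\subseteq[t]$ with $|B_v|\le x_v$ that cover the pairs of $[t]$.
\end{lemma}

\begin{proof}
We use the following fact twice.
\begin{itemize}
\item[$(*)$] If $p$ is prime and $|X|\le s$, then the pairs of $X$ can be covered by $p^2+p$ subsets
of $X$, each of size at most $s/p+p$.
\end{itemize}
To see this, split $X$ into $p^2$ parts of size at most $s/p^2+1$, indexed by the points of the
affine plane of order $p$. For each line, take the union of the parts on that line.

Fix $\gamma>0$ with $(1+\gamma)^{10}\le1+\varepsilon$, and a prime $q$ with
$\log^{2/3}t\le q\le2\log^{2/3}t$. By $(*)$, the pairs of $[t]$ are covered by sets
$X_1,\dots,X_{q^2+q}$ of size at most $s:=(1+\gamma)t/q$.

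Round each $x_v$ down to a power $z_v$ of $1+\gamma$. The number $J$ of distinct values obtained is
$O_\gamma(\log t)=o(q^2)$. Let $z$ be one of these values. Since $s/z\ge(\log^2t)/q$ is large, there
is a prime $p$ with
\[
(1+\gamma)s/z\le p\le(1+\gamma)^2s/z .
\]
As $z^2\ge t\log t/(1+\gamma)^2$, we have $p=o(z)$, and hence $s/p+p\le z$. Put $m_z=p^2+p$. By
$(*)$, the pairs of any $X_j$ can be covered by $m_z$ sets of size at most $z$. Moreover,
\[
m_zz^2\le(1+\gamma)^5s^2=(1+\gamma)^7t^2/q^2=:W .
\]

For each $z$, divide $\{v:z_v=z\}$ into \emph{full groups} of $m_z$ elements and at most one smaller
group. Every group contributes at most $W$ to $\sum_vz_v^2$, and this sum is at least
$(1+\gamma)^8t^2$. So the number of full groups is at least $(1+\gamma)q^2-J\ge q^2+q$. Assign a
different full group to each $X_j$, and let the sets $B_v$ of that group cover the pairs of $X_j$.
Set $B_v=\varnothing$ for all other $v$.
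\end{proof}

\subsection{Constructing skeletons}\label{sec:route}

Matching conditions for hypergraphs are an established way to find edge-disjoint paths in expanders;
see, for instance, Buci\'c and Montgomery~\cite{BM}. We need a version in which every vertex may be
an end of many paths, with no assumption on the maximum degree.

\begin{lemma}\label{lem:route}
Let $G$ be an $n$-vertex $(a,D)$-expander. Let $S_1,\dots,S_t\subseteq V(G)$ be non-empty sets such
that each vertex lies in at most $\rho(n,a,D)/128$ of them. Then $G$ has edge-disjoint connected
subgraphs $T_1,\dots,T_t$ with $S_i\subseteq V(T_i)$ for all $i$. Here $T_i$ may be a single vertex.
\end{lemma}

\begin{proof}
Write $V=V(G)$ and set
\[
\ell=\frac{4D}a\log\frac{6nD}{a^2},\qquad x=\frac a{16\ell}=\frac{\rho(n,a,D)}{64}.
\]
Order each $S_i$, and create a \emph{demand} for every pair of consecutive vertices. Demands from
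different sets are regarded as distinct. Each vertex is in at most $x$ demands. It suffices to join
the two vertices of every demand by a path so that all these paths are edge-disjoint.

We apply Lemma~\ref{lem:haxell}, where the family of a demand consists of the edge sets of all paths
of length at most $\ell$ joining its two vertices. Let $J$ be a non-empty set of demands, and let
$F\subseteq E(G)$ with $|F|\le2\ell|J|$. As $|J|\le xn/2$, we have $|F|\le an/16$. Put $G'=G-F$.

Let $Z$ be a largest set with $|Z|\le n/2$ and $\partial_{G'}(Z)\le a|Z|/2$; the empty set has these
properties. Since $\partial_{G'}(Z)\ge a|Z|-|F|$, we have
\begin{equation}\label{eq:Z}
|Z|\le2|F|/a\le n/8 .
\end{equation}
If $A\subseteq V\setminus Z$ and $1\le|A|\le n/4$, then the maximality of $Z$ gives
\begin{equation}\label{eq:smallsets}
e_{G'}\big(A,V\setminus(A\cup Z)\big)\ge\partial_{G'}(A\cup Z)-\partial_{G'}(Z)\ge a|A|/2 .
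\end{equation}
If $A\subseteq V$ and $n/4<|A|\le n/2$, then
\begin{equation}\label{eq:largesets}
\partial_{G'}(A)\ge a|A|-an/16\ge a|A|/2 .
\end{equation}

\begin{claim}\label{cl:ball}
For each $v\in V\setminus Z$, more than $n/2$ vertices are within distance $\ell/2$ of $v$ in $G'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ball}]\renewcommand{\qedsymbol}{$\blacksquare$}
Let $A_0=\{v\}$. Put $A_{i+1}=A_i\cup N_{G'-Z}(A_i)$ while $|A_i|\le n/4$, and
$A_{i+1}=A_i\cup N_{G'}(A_i)$ afterwards. If $|A_i|\le n/2$, then by \eqref{eq:smallsets} or
\eqref{eq:largesets} at least $a|A_i|/2$ edges join $A_i$ to $A_{i+1}\setminus A_i$. Since
$e_G(A_i)\le D|A_i|/2$, this gives
\[
e_G(A_{i+1})\ge e_G(A_i)+a|A_i|/2\ge(1+a/D)\,e_G(A_i).
\]
In particular, there is a least $k$ with $|A_k|>n/2$. If $k\le1$ we are done, as $\ell\ge4$.
Otherwise $|A_1|\ge a/2$ because $G$ is simple, and so $e_G(A_2)\ge a^2/4$. Therefore
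\[
\frac{a^2}4\Big(1+\frac aD\Big)^{k-2}\le e_G(A_k)\le\frac{nD}2 .
\]
As $a\le D$, we have $\log(1+a/D)\ge a/(2D)$. Hence
$k\le2+\frac{2D}a\log\frac{2nD}{a^2}\le\frac{2D}a\log\frac{6nD}{a^2}=\ell/2$.
\end{proof}

By \eqref{eq:Z}, at most $x|Z|\le4x\ell|J|/a=|J|/4$ demands meet $Z$. So some demand in $J$ has both
vertices outside $Z$. By Claim~\ref{cl:ball}, they are joined by a path of length at most $\ell$
avoiding $F$. This verifies the hypothesis of Lemma~\ref{lem:haxell}.
\end{proof}

\subsection{Attaching vertices by single edges}\label{sec:attach}

In the next lemma, $R_u$ will be a set of indices whose skeletons pass through $u$.

\begin{lemma}\label{lem:attach}
Let $V$ be a set of size $n$, and let $r\le t$ be positive integers with $r^2>t\log(nt)$. There are
sets $R_u\subseteq[t]$, $u\in V$, each of size at most $r$, with the following property. Whenever
$U\subseteq V$ and $B\subseteq[t]$ satisfy $|B|\le|U|+r$, there are a set $B'\subseteq B$ with
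$|B\setminus B'|\le2r$ and an injection $f\colon B'\to U$ with $i\in R_{f(i)}$ for all $i\in B'$.
\end{lemma}

\begin{proof}
Form each $R_u$ by sampling $r$ elements of $[t]$ uniformly, all samples being independent. For
fixed sets $U_0\subseteq V$ and $B_0\subseteq[t]$ of size $r$, the probability that $R_u$ misses
$B_0$ for all $u\in U_0$ is $(1-r/t)^{r^2}\le e^{-r^3/t}$. There are at most $(nt)^r<e^{r^3/t}$ such
pairs of sets. So we can fix an outcome in which this happens for none of them.

Given $U$ and $B$, take a maximal matching in the bipartite graph that joins $i\in B$ to $u\in U$
when $i\in R_u$. No edge joins two unmatched elements, so one of the two sides has fewer than $r$
unmatched elements. As $|B|\le|U|+r$, at most $2r$ elements of $B$ are unmatched.
\end{proof}

\subsection{Completing the proof of Lemma~\ref{lem:dense}}\label{sec:together}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
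Fix an orientation satisfying \eqref{eq:mass}. Put $V=V(G)$, $\eta=\varepsilon/20$ and
$r=\lceil3\sqrt{t\log t}\,\rceil$. Since $t$ is large and $n\le t^3$, we have $r\le t/\log^2t$ and
$r^2>t\log(nt)$.

\medskip\noindent\textbf{Step 1: reserving edges.}
Let $G_1$ be a spanning subgraph of $G$ containing each edge independently with probability $\eta$,
and let $G_2$ consist of the remaining edges. By \eqref{eq:chernoff}, the probability that
$\partial_{G_1}(S)<\eta a|S|/2$ for some $S$ with $|S|\le n/2$ is at most
$\sum_{s\ge1}(ne^{-\eta a/8})^s$. This is less than $1/2$, because
$a\ge\rho(n,a,D)\ge\sqrt t$ and $n\le t^3$. Also by \eqref{eq:chernoff}, the probability that some
vertex $v$ has in-degree at least $2\eta d^-(v)+r$ in $G_1$ is at most $ne^{-r/3}<1/2$.

Fix an outcome in which neither event occurs. Then $G_1$ is an $(\eta a/2,D)$-expander, and
\begin{equation}\label{eq:reserve}
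\rho(n,\eta a/2,D)\ge\frac{\eta^2\rho(n,a,D)}{4\big(1+\log(4/\eta^2)\big)}\ge128\cdot3r,
\end{equation}
since $1/C\ll\eta$. Moreover, the set $U_v$ of in-neighbours of $v$ in $G_2$ satisfies
\begin{equation}\label{eq:Uv}
|U_v|\ge(1-2\eta)d^-(v)-r .
\end{equation}

\medskip\noindent\textbf{Step 2: choosing where the subgraphs meet.}
For $v\in V$ let
\[
x_v=\max\Big\{r,\ (1-2\eta)\min\Big\{d^-(v),\frac t{\log^2t}\Big\}\Big\}.
\]
Then $\sqrt{t\log t}\le x_v\le t/\log^2t$, and by \eqref{eq:mass},
\[
\sum_vx_v^2\ge(1-4\eta)(1+\varepsilon)t^2\ge(1+\varepsilon/2)t^2 .
\]
Lemma~\ref{lem:cover} provides sets $B_v\subseteq[t]$ with $|B_v|\le x_v$ that cover the pairs of
$[t]$. By \eqref{eq:Uv}, we have $|B_v|\le|U_v|+r$ for every $v$.

\medskip\noindent\textbf{Step 3: choosing the attaching edges.}
Take sets $R_u$, $u\in V$, from Lemma~\ref{lem:attach}. For each $v$ we obtain a set
$B'_v\subseteq B_v$ with $|B_v\setminus B'_v|\le2r$, and an injection $f_v\colon B'_v\to U_v$ with
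$i\in R_{f_v(i)}$ for all $i\in B'_v$. For $i\in[t]$ define
\[
E_i=\{f_v(i)v:\ v\in V,\ i\in B'_v\}\subseteq E(G_2),\qquad
S_i=\{v\in V:\ i\in R_v\cup(B_v\setminus B'_v)\}.
\]
An edge can be selected only at its head, and each $f_v$ is injective. So the sets $E_i$ are pairwise
disjoint. Every edge of $E_i$ has its tail in $S_i$. If $i\in B_v$, then $v$ lies in $S_i$ or is the
head of an edge of $E_i$. Since each $i$ lies in some $B_v$, every $S_i$ is non-empty.

\medskip\noindent\textbf{Step 4: building the skeletons.}
Each vertex lies in at most $3r$ of the sets $S_i$. By \eqref{eq:reserve} and Lemma~\ref{lem:route},
there are edge-disjoint connected subgraphs $T_1,\dots,T_t$ of $G_1$ with $S_i\subseteq V(T_i)$.
Let $H_i$ be obtained from $T_i$ by adding the edges of $E_i$ and their ends.

The subgraphs $H_1,\dots,H_t$ are connected and pairwise edge-disjoint, and $v\in V(H_i)$ whenever
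$i\in B_v$. Since the sets $B_v$ cover the pairs of $[t]$, any two of these subgraphs share a vertex.
Finally, all the sets $B_v$ have size less than $t$, so each $i$ lies in at least two of them. Thus
each $H_i$ has at least two vertices, and hence an edge. The sets $E(H_1),\dots,E(H_t)$ form a
$K_t$-minor in $L(G)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

Let $m=e(G)$, so that $m\ge an/2$. Applying Lemma~\ref{lem:AST} to $L(G)$, we obtain a set
$X\subseteq E(G)$ with $|X|\le t^{3/2}\sqrt m$ such that every component of $G-X$ has at most $2m/3$
edges.

Let $Y$ be the set of vertices in components of $G-X$ of order at most $n/2$. If $S$ is the vertex
set of such a component, then at least $a|S|$ edges of $G$ leave $S$, and all of them lie in $X$.
Each edge leaves at most two components, so $a|Y|\le2|X|$. Therefore $e_G(Y)\le D|Y|/2\le D|X|/a$.

At most one component of $G-X$ lies outside $Y$. Hence
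\[
m\le|X|+\frac{D|X|}a+\frac{2m}3 .
\]
As $a\le D$, this gives $m\le6D|X|/a\le6(D/a)t^{3/2}\sqrt m$, that is, $m\le36D^2t^3/a^2$. Thus
$n\le2m/a\le72D^2t^3/a^3$.\qed

\end{document}
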